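\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{propdef}[theorem]{Proposition and Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\MF}{\mathcal{MF}^{\nabla}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\tPhi}{\tilde\Phi}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rank}{rank}
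\DeclareMathOperator{\ord}{ord}

\title{Periodic Higgs subbundles via change of lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>2$ and
$X$ a smooth proper $W(k)$-scheme. An object $M$ of the Faltings
category $\MF_{[0,n]}(X)$, $n\leq p-2$, determines an \'etale local
system $\V$ and a Higgs bundle $(E,\theta)$. Sheng and Zuo showed that
the sub local systems of $\V\otimes\Z_{p^r}$ correspond to the periodic
Higgs subbundles of $(E,\theta)$ of period dividing $r$. The main work
in their proof, as in later treatments, is to lift the inverse Cartier
transform modulo the powers of $p$. We observe that for subobjects the
lifted transform is the characteristic $p$ transform itself, taken with
respect to a smaller lattice in $M$. This gives a short proof, uniform
in the period and in the power of $p$, which also covers non-saturated
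subrepresentations. We then reprove their stability criterion, and
prove their decomposition theorem without its geometric and ordinarity
hypotheses.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The subvariations of a polarizable complex variation of Hodge
structures on a projective manifold can be read off from its Higgs
bundle: they correspond to the subsystems of Hodge bundles of degree
zero (see \S4 \cite{Si}). Sheng and Zuo \cite{SZ} found a $p$-adic
counterpart of this fact, in which the degree condition is replaced by
periodicity. The purpose of this paper is to give a simple proof of
their theorem.

\begin{notation}
Let $k$ be an algebraically closed field of odd characteristic $p$, let
$W=W(k)$ with Frobenius $\sigma$, and let $\Z_{p^r}=W(\F_{p^r})\subset
W$. Let $X$ be a smooth proper $W$-scheme with geometrically connected
generic fiber $X^0$. As in \cite{SZ}, we write $X_m,M_m,E_m,\V_m$ for
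reductions modulo $p^{m+1}$. All subsheaves are coherent, and a
subbundle is a subsheaf which is locally a direct summand. We identify
coherent sheaves on $X$ with those on its $p$-adic completion.
\end{notation}

Let $M$ be an object of the category $\MF=\MF_{[0,n]}(X)$, $n\leq p-2$,
of Faltings \cite{Fa}. It gives a representation $\V$ of $\pi_1(X^0)$
and a Higgs bundle $(E,\theta)=\Gr(M,\nabla)$. The inverse Cartier
transform $C_0^{-1}$ of Ogus and Vologodsky \cite{OV} takes Higgs
subbundles of $E_0$ to de Rham subbundles of $M_0$. It has liftings
$C_m^{-1}$ modulo $p^{m+1}$, and a Higgs subbundle of $E$ is periodic
of period dividing $r$ if its reduction in $E_m$ is fixed by
$(\Gr\circ C_m^{-1})^r$ for every $m$. The existence of these liftings
is part of what has to be proved.

\begin{theorem}[Theorem \ref{main}; cf. Theorem 1.5 \cite{SZ}]\label{intro main}
For every $r\geq1$, the $\Z_{p^r}$-subrepresentations of
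$\V\otimes_{\Z_p}\Z_{p^r}$ are in bijection with the periodic Higgs
subsheaves of $(E,\theta)$ of period dividing $r$. If $M$ is non
$p$-torsion, the saturated subrepresentations correspond to the
periodic Higgs subbundles.
\end{theorem}

In \cite{SZ} the lifting is built from specially chosen lifts of a
local basis. Separate computations modulo $p^2$ show that the result is
independent of these lifts, is horizontal, is independent of the
Frobenius lifting, and glues. The construction is then repeated inside
$M^{\oplus r}$ for periods $r>1$, and the higher powers of $p$ are
treated by analogy. Lan, Sheng and Zuo (\S\S4--5 \cite{LSZ2}) later
constructed a lifting over every truncated Witt ring by gluing modules
with $p$-connection, and used it to identify periodic Higgs-de Rham
flows with objects of $\MF$ carrying an action of $\Z_{p^r}$. Xu
\cite{Xu} constructed a lifting by means of Oyama topoi. These two
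constructions need no ambient object $M$, and we do not recover them in
that generality.

Our observation is that inside $M$ one can change the lattice instead
of lifting the transform. A subrepresentation $\W\subset\V$ is
determined by the chain of lattices
$$
\V\supset\W+p\V\supset\W+p^2\V\supset\cdots,
$$
and each member contains $p$ times the preceding one. So each member is
given by a subrepresentation of the \emph{mod $p$} reduction of the
preceding one. The same holds on the Higgs side. Suppose that
$G+p^mE=\Gr L$ for a lattice $L\subset M$ stable under $\nabla$. Then
$G+p^{m+1}E$ is given by a Higgs subsheaf of $\Gr L/p\Gr L$, to which
the characteristic $p$ transform applies. The result is exactly the
lifted transform of \cite{SZ}. Horizontality and gluing therefore have
to be checked only modulo $p$, where they follow at once from the
axioms of $\MF$. Neither bases nor local freeness are needed to define
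the transform, and the period plays no role in these checks.

The proof of Theorem \ref{intro main} occupies
\S\S\ref{category}--\ref{mixed}, and the appendix verifies that our
operators agree with those of \cite{SZ}. The one substantial input is
the theorem of Faltings which defines $\V$. It is also assumed in
\cite{SZ} and \cite{LSZ2}, and we use it as they do, through the cyclic
decomposition of $M\otimes\Z_{p^r}$. The local formulas for the
transform in characteristic $p$ come from \cite{OV}, \cite{SXZ} and
\cite{LSZ1}. Replacing a lattice by the preimage of a subsheaf of its
reduction is a classical device (see e.g. \cite{Lt}). Its use as a
substitute for the lifted transform appears to be new.

In \S\ref{applications} we deduce the two other theorems announced in
the introduction of \cite{SZ}.

\begin{theorem}[Theorem \ref{stability}; cf. Theorem 1.3 \cite{SZ}]
If $X$ is projective, Higgs stability of $(E,\theta)_0$ is equivalent
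to irreducibility of $\V\otimes k$.
\end{theorem}

\begin{theorem}[Theorem \ref{decomposition}; cf. Theorem 1.4 \cite{SZ}]
Let $M$ be non $p$-torsion and let $E=\bigoplus_iH_i$ be a
decomposition of Higgs bundles with no nonzero Higgs morphism
$(H_i)_0\to(H_j)_0$ for $i\neq j$. Then for some $r$ there is a
decomposition $\V\otimes\Z_{p^r}=\bigoplus_i\V_i$ with
$\rank_{\Z_{p^r}}\V_i=\rank H_i$.
\end{theorem}

In \cite{SZ} the last statement is given for $H_i=G_i^{\oplus m_i}$
with stable, pairwise nonisomorphic $(G_i)_0$, when $M$ arises from
geometry and has an ordinary point, or when all $m_i=1$.

\section{The category $\MF$}\label{category}
We recall what we need from Ch. II \cite{Fa}. A torsion object of $\MF$
is a coherent sheaf $M$ killed by a power of $p$, with a filtration
$M=\Fil^0M\supset\cdots\supset\Fil^{n+1}M=0$, an integrable connection
$\nabla$ satisfying Griffiths transversality, and divided Frobenius
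maps. These are given, on each small affine open with a lifting $F$ of
the absolute Frobenius, by $F$-semilinear maps $\Phi_i:\Fil^iM\to M$
which induce an isomorphism $F^*\tilde M\cong M$. Here $\tilde M$ is
the cokernel of
$$
\delta_M:\bigoplus_{i=1}^n\Fil^iM\to\bigoplus_{i=0}^n\Fil^iM,\qquad
[x]_i\mapsto[x]_{i-1}-p[x]_i .
$$
In particular $\Phi_{i-1}=p\Phi_i$ on $\Fil^iM$. For $i<0$ put
$\Fil^iM=M$ and $\Phi_i=p^{-i}\Phi_0$. Choose \'etale coordinates
$t_1,\dots,t_d$ and write $\nabla_l=\nabla_{\partial/\partial t_l}$.
For $x\in\Fil^iM$, horizontality and the passage to a second lifting
$F'$ are expressed by
\begin{align}
\nabla\Phi_i(x)&=\sum_l\Phi_{i-1}(\nabla_lx)\otimes\frac{dF(t_l)}{p},
\label{horizontal}\\
\Phi'_i(x)&=\sum_{I}\frac{u^I}{I!}\,\Phi_{i-|I|}(\nabla^Ix),\qquad
u_l=\frac{F'(t_l)-F(t_l)}{p}.\label{taylor}
\end{align}
In \eqref{taylor}, $I!$ is a unit if $|I|\leq i$. A term with $|I|>i$
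stands for $\frac{p^{|I|-i}}{I!}u^I\Phi_0(\nabla^Ix)$. Its coefficient
tends to zero as $|I|$ grows, and is always divisible by $p$. The
latter is clear for $|I|<p$, and for $|I|\geq p$ we have
$v_p(I!)\leq\frac{|I|-1}{p-1}<|I|-(p-2)$.

A non $p$-torsion object is a locally filtered free $\sO_X$-module with
the same data, all of whose reductions are torsion objects.

\begin{theorem}[Faltings, Theorems 2.1--2.6* \cite{Fa}]\label{faltings}
\
\begin{itemize}
\item[(i)] The torsion objects form an abelian category. Kernels and
cokernels are those of the underlying sheaves, and morphisms are strict
for the filtrations. Locally the filtration of an object splits, with
graded pieces of the form $\bigoplus_a\sO_X/p^{e_a}$.
\item[(ii)] There is an exact, fully faithful, covariant functor
$\DD^t$ from the torsion objects to the finite $\Z_p$-representations
of $\pi_1(X^0)$, whose essential image is closed under subobjects and
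quotients. If $M$ is locally $\bigoplus_a\sO_X/p^{e_a}$, then
$\DD^t(M)\cong\bigoplus_a\Z/p^{e_a}$ as a group.
\end{itemize}
\end{theorem}

From now on $M$ is a fixed object, torsion or not. Put
$\V=\varprojlim\DD^t(M_m)$, so that $\V_m=\DD^t(M_m)$, and
$(E,\theta)=\Gr(M,\nabla)$. A \emph{de Rham subsheaf} is a
$\nabla$-invariant subsheaf $N\subset M$. We give it the induced
filtration, so that $\Gr N$ is a Higgs subsheaf of $E$, and put
$$
\tPhi N=\Span[\Phi_i(\Fil^iN),\ 0\leq i\leq n].
$$
By \eqref{horizontal} and \eqref{taylor}, this is a de Rham subsheaf
and does not depend on $F$. The operator $\tPhi$ preserves inclusions.
We call $N$ \emph{periodic} if $\tPhi^rN=N$ for some $r\geq1$. Since
the filtration splits locally, $\tPhi(p^mM)=p^mM$ and $\Gr(p^mM)=p^mE$.

We shall regard a subsheaf of $M_m$ as a subsheaf of $M$ containing
$p^{m+1}M$, and say that it has \emph{level $m$}. The same applies to
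$E$. This convention is compatible with $\Gr$ and $\tPhi$. At level
$-1$ there are only $M$ and $E$. A bar denotes reduction from level $m$
to level $m-1$:
$$
\bar N=N+p^mM,\qquad\bar G=G+p^mE.
$$

\begin{corollary}\label{de Rham side}
There is an isomorphism of ordered sets $\W\leftrightarrow N$ between
the $\Z_{p^r}$-subrepresentations of $\V_m\otimes\Z_{p^r}$ and the de
Rham subsheaves of level $m$ with $\tPhi^rN=N$. Moreover:
\begin{itemize}
\item[(i)] the conjugate $(1\otimes\sigma)\W$ corresponds to $\tPhi N$;
\item[(ii)] the image of $\W$ in $\V_{m-1}\otimes\Z_{p^r}$ corresponds
to $\bar N$, and $\Gr\bar N=\overline{\Gr N}$;
\item[(iii)] $(\V_m\otimes\Z_{p^r})/\W$ is free of rank $c$ over
$\Z_{p^r}/p^{m+1}$ if and only if $E/\Gr N$ is locally free of rank $c$
over $X_m$.
\end{itemize}
\end{corollary}

\begin{proof}
We may replace $M$ by $M_m$. The subobjects of $M$ are the de Rham
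subsheaves with $\tPhi N=N$. Indeed, the condition is necessary by
strictness. Conversely, $\delta_{M/N}$ is injective, as one sees from
the lowest nonzero component. So $\tilde N\to\tilde M$ is injective by
the snake lemma, and $F^*\tilde N\cong\tPhi N$ because $F$ is flat.

By Theorem \ref{faltings}, the $\W$ correspond to the
$\Z_{p^r}$-stable subobjects of $M\otimes_{\Z_p}\Z_{p^r}$. The map
$x\otimes\lambda\mapsto(\sigma^j(\lambda)x)_j$ identifies this object
with $\bigoplus_{j\in\Z/r}M$, where $\Phi_i$ sends the $j$-th summand
to the $(j+1)$-st. The projectors lie in $W\otimes\Z_{p^r}$. So the
subobjects in question are the sums $\bigoplus_jN^j$ with
$N^{j+1}=\tPhi N^j$, and we take $N=N^0$. Since $1\otimes\sigma$ shifts
the summands, (i) follows.

The image of $\bigoplus_jN^j$ in $M_{m-1}\otimes\Z_{p^r}$ is
$\bigoplus_j\bar N^j/p^mM$, and strictness gives
$\Fil^i\bar N=\Fil^iN+p^m\Fil^iM$. This is (ii). Finally put
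$Q^j=M/N^j$. The filtration of the object $\bigoplus_jQ^j$ splits
locally, so locally $Q^0\cong E/\Gr N$ and $Q^{j+1}\cong F^*Q^j$. Now
(iii) follows from the last assertion of Theorem \ref{faltings}.
\end{proof}

\section{The inverse Cartier transform in positive characteristic}\label{char p}
We attach a transform to every de Rham subsheaf $N\subset M$. As
$\Phi_i=p\Phi_{i+1}$ on $\Fil^{i+1}N$, the maps $\Phi_i$ induce locally
a Frobenius-semilinear map
$$
\varphi:\Gr N\to\tPhi N/p\tPhi N,\qquad
\varphi(\gr^ix)=\Phi_i(x)\quad(x\in\Fil^iN).
$$
It factors through $\Gr N/p\Gr N$, so it is a map of sheaves on $X_0$.

\begin{propdef}\label{transform}
Let $G\subset\Gr N$ be a Higgs subsheaf. Then the span of $\varphi(G)$
is $\nabla$-invariant and independent of $F$. Its preimage in $\tPhi N$
is thus a globally defined de Rham subsheaf of $M$, which we denote by
$C^{-1}(G,N)$.
\end{propdef}

\begin{proof}
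Modulo $p\tPhi N$, the formulas \eqref{horizontal} and \eqref{taylor}
read
\begin{equation}\label{mod p}
\nabla\varphi(g)=\sum_l\varphi(\theta_lg)\otimes\frac{dF(t_l)}{p},
\qquad
\varphi'(g)=\sum_{|I|\leq n}\frac{u^I}{I!}\,\varphi(\theta^Ig).
\end{equation}
As $G$ is $\theta$-invariant, and $F$ and $F'$ can be interchanged,
both assertions follow.
\end{proof}

Explicitly, $C^{-1}(G,N)$ is spanned by $p\tPhi N$ and by the sums
$\sum_i\Phi_i(x_i)$ with $x_i\in\Fil^iN$ and $\sum_i\gr^ix_i\in G$.
Hence it is increasing in both arguments and commutes with sums in the
first. We need two further properties.

\begin{lemma}\label{two identities}
Let $L$ and $N$ be de Rham subsheaves and $G$ a Higgs subsheaf.
\begin{itemize}
\item[(i)] If $pL\subset N\subset L$, then $C^{-1}(\Gr N,L)=\tPhi N$.
\item[(ii)] If $p^mM\subset L$ and $G+p^mE=\Gr L$, then
$C^{-1}(G,L)+p^mM=\tPhi L$.
\end{itemize}
\end{lemma}

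\begin{proof}
For every de Rham subsheaf $N\subset L$ the definition gives
$$
C^{-1}(\Gr N,L)=\tPhi N+p\tPhi L .
$$
If $pL\subset N$, then $p\tPhi L\subset\tPhi N$, since
$p\Phi_i(x)=\Phi_i(px)$. This proves (i). For (ii), apply
$C^{-1}(\,\cdot\,,L)$ to $G+p^mE=\Gr L$ and use the displayed formula
for $N=p^mM$ and $N=L$.
\end{proof}

\section{Periodic Higgs subbundles in mixed characteristic}\label{mixed}
In this section we prove the correspondence. Periodicity is made
precise in Definition \ref{periodic}.

\begin{theorem}\label{main}
For every $r\geq1$ there is an isomorphism of ordered sets between the
$\Z_{p^r}$-subrepresentations of $\V\otimes\Z_{p^r}$ and the periodic
Higgs subsheaves of $(E,\theta)$ of period dividing $r$. Modulo
$p^{m+1}$ it takes $\sigma$-conjugation to $\Gr\circ C_m^{-1}$.

If $M$ is non $p$-torsion, the saturated subrepresentations correspond
to the periodic Higgs subbundles. If $pM=0$, every periodic Higgs
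subsheaf is a subbundle over $X_0$. In both cases ranks are preserved.
\end{theorem}

\begin{definition}[Periodic Higgs subsheaves]\label{periodic}
By induction on $m\geq-1$ we define an operator $C_m^{-1}$, which takes
certain Higgs subsheaves of level $m$ to de Rham subsheaves of level
$m$. Given $C_m^{-1}$, put $T_m=\Gr\circ C_m^{-1}$. A Higgs subsheaf
$G$ of level $m$ is \emph{periodic} if $T_m^rG$ is defined and equal to
$G$ for some $r\geq1$. The least such $r$ is its period. In this case
put
$$
\Lambda_m(G)=C_m^{-1}(T_m^{r-1}G).
$$
This does not depend on $r$, and $\Gr\Lambda_m(G)=G$.

The induction starts with $C_{-1}^{-1}(E)=M$. For $m\geq0$, the
operator $C_m^{-1}$ is defined on those $G$ for which $\bar G$ is
periodic of level $m-1$, by
\begin{equation}\label{lifting}
C_m^{-1}(G)=C^{-1}(G,L),\qquad L=\Lambda_{m-1}(\bar G).
\end{equation}
This makes sense because $G\subset\bar G=\Gr L$. The result has level
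$m$ because it contains $p\tPhi L\supset p^{m+1}M$.

Finally, a Higgs subsheaf $G\subset E$ is \emph{periodic of period
dividing $r$} if $G+p^{m+1}E$ is fixed by $T_m^r$ for every $m$.
\end{definition}

The operators $C_m^{-1}$, $T_m$ and $\Lambda_m$ preserve inclusions.
This follows by induction from the same property of
$C^{-1}(\,\cdot\,,\,\cdot\,)$, using a common period in the case of
$\Lambda_m$.

\begin{proposition}\label{key}
Let $m\geq-1$.
\begin{itemize}
\item[(a)] If $N$ is a periodic de Rham subsheaf of level $m$, then
$C_m^{-1}(\Gr N)$ is defined and equal to $\tPhi N$.
\item[(b)] If $G$ is a periodic Higgs subsheaf of level $m$, then
$\Lambda_m(G)$ is periodic.
\end{itemize}
Consequently $\Gr$ and $\Lambda_m$ are mutually inverse bijections
between the periodic de Rham subsheaves and the periodic Higgs
subsheaves of level $m$, under which $\tPhi$ corresponds to $T_m$.
\end{proposition}

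\begin{proof}
The last assertion follows from (a) and (b), since (a) gives
$T_m\Gr N=\Gr\tPhi N$ and hence $\Lambda_m(\Gr N)=N$. The case $m=-1$
is trivial. Assume the proposition for $m-1$.

(a) By Corollary \ref{de Rham side} (ii), $\bar N$ is periodic and
$\Gr\bar N=\overline{\Gr N}$. By induction $\overline{\Gr N}$ is
periodic and $\Lambda_{m-1}(\overline{\Gr N})=\bar N$. Since
$p\bar N\subset N\subset\bar N$, Lemma \ref{two identities} (i) gives
$$
C_m^{-1}(\Gr N)=C^{-1}(\Gr N,\bar N)=\tPhi N .
$$

(b) Let $T_m^rG=G$. For $j\in\Z/r$ put
$$
G^j=T_m^jG,\qquad N^j=\Lambda_m(G^j),\qquad
L^j=\Lambda_{m-1}(\bar G^j).
$$
Thus $G^j=\Gr N^j$ and $N^{j+1}=C^{-1}(G^j,L^j)$, and the $L^j$ are
periodic by induction. Lemma \ref{two identities} (ii) gives
$\bar N^{j+1}=\tPhi L^j$. Therefore
$$
\Gr L^{j+1}=\Gr N^{j+1}+p^mE\subset\Gr\tPhi L^j,
$$
and applying $\Lambda_{m-1}$ we get $L^{j+1}\subset\tPhi L^j$. These
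inclusions are equalities: if $s$ is a common multiple of $r$ and of
the periods of the $L^j$, then
$$
\tPhi L^j=\tPhi L^{j+s}\subset\tPhi^sL^{j+1}=L^{j+1}.
$$
So $L^j=\bar N^j$ for all $j$, and Lemma \ref{two identities} (i) gives
$N^{j+1}=\tPhi N^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{de Rham side} and Proposition \ref{key} give an
isomorphism of ordered sets between the $\Z_{p^r}$-subrepresentations
of $\V_m\otimes\Z_{p^r}$ and the Higgs subsheaves of level $m$ fixed by
$T_m^r$. It takes $1\otimes\sigma$ to $T_m$, and it commutes with
reduction by Corollary \ref{de Rham side} (ii). A quotient of
$\V\otimes\Z_{p^r}$, or a coherent quotient of $E$, is the same thing
as a system of quotients modulo $p^{m+1}$, each of which is the
reduction of the next. Passing to the limit therefore gives the
correspondence. The assertions on subbundles and ranks follow from
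Corollary \ref{de Rham side} (iii).
\end{proof}

\section{Further applications}\label{applications}
In this section subsheaves of level $m$ are viewed inside $E_m$ and
$M_m$, and $T=T_0$. The symbols $\Hom$ and $\End$ refer to Higgs
morphisms or to horizontal morphisms, which need not respect gradings
or filtrations.

For a Higgs subsheaf $G\subset E_0$, the map $\varphi$ identifies
$F^*G$ locally with $C_0^{-1}G$. By \eqref{mod p}, for
$f\in\Hom(G,E_0)$ the maps $F^*f$ glue to a horizontal morphism
$C_0^{-1}f$. We filter horizontal morphisms by the amount by which they
shift the filtration. Their leading terms are Higgs morphisms. We thus
have two injections, the first $p$-linear and the second linear:
\begin{equation}\label{homs}
\begin{aligned}
\Hom(G,E_0)&\hookrightarrow\Hom(C_0^{-1}G,M_0),\\
\Gr\Hom(C_0^{-1}G,M_0)&\hookrightarrow\Hom(TG,E_0).
\end{aligned}
\end{equation}

\begin{theorem}\label{stability}
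Let $X$ be projective of positive relative dimension, and take degrees
with respect to a very ample line bundle $\sO(1)$. Then $(E,\theta)_0$
is Higgs stable if and only if $\V\otimes k$ is irreducible.
\end{theorem}

The proof in \cite{SZ} counts subbundles with a given field of
definition. We argue differently, so as to cover every algebraically
closed $k$ and to test stability on all Higgs subsheaves. The
semistability in the next lemma, and its proof by iteration, are due to
\cite{OV} and \cite{SXZ}. For related results on local freeness see
\S2 \cite{La}.

\begin{lemma}\label{degree zero}
Every Higgs subsheaf $G\subset E_0$ satisfies $\deg TG=p\deg G\leq0$.
In particular $E_0=TE_0$ is semistable of degree zero. If $G$ is
reflexive of degree zero, then $G$ and $TG$ are subbundles.
\end{lemma}

\begin{proof}
Let $a=\rank G>0$ and $N=C_0^{-1}G$. Let $s_G:\det G\to\bigwedge^aE_0$
and $s_N:\det N\to\bigwedge^aM_0$ be induced by the inclusions. By
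\eqref{mod p}, the local isomorphisms $F^*G\cong N$ differ by unipotent
automorphisms. So $\det TG\cong\det N\cong(\det G)^{\otimes p}$.
Locally $s_N$ is $F^*s_G$, and $s_{TG}$ is the leading term of $s_N$.
For a closed point $x$, the integer $\nu_x(G)=\deg G+\ord_xs_G$
therefore satisfies $\nu_x(TG)\geq p\,\nu_x(G)$.

Embed $\bigwedge^aE_0$ in a sum of copies of some $\sO(l)$. A nonzero
component of $s_G$ defines an effective divisor of degree
$\deg\sO(l)-\deg G$, with multiplicity at least $\ord_xs_G$ at $x$. As
the multiplicity is at most the degree, $\nu_x(G)\leq\deg\sO(l)$. This
bound applies to all $T^jG$, so $\nu_x(G)\leq0$.

Hence $\deg G\leq0$, and if $\deg G=0$ then $s_G$ and $s_{TG}$ vanish
nowhere. In that case $s_G$ is the Pl\"ucker map of a subbundle, which
agrees with $G$ in codimension one, and so equals $G$ if $G$ is
reflexive. Then $N$ is a subbundle too. The vector $s_N(x)$ has
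filtration degree $\sum_{i\geq1}\dim(N(x)\cap\Fil^iM_0(x))$. This sum
is independent of $x$, since $s_{TG}$ vanishes nowhere. Its terms are
upper semicontinuous, hence constant, and so $\Gr N$ is a subbundle.
\end{proof}

We shall also use the classification of simple Fontaine-Laffaille
modules over an algebraically closed field (Proposition 4.4 \cite{FL}).
Applied to a simple subobject, it gives the following statement.
\begin{itemize}
\item[(FL)] Let $D\neq0$ be a finite dimensional filtered $k$-vector
space with a $p$-linear bijection $\psi:\Gr D\to D$. Then for some
$h\geq1$ there are nonzero vectors $e_j\in D$, $j\in\Z/h$, whose
leading terms satisfy $\psi(\gr e_j)=e_{j+1}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{stability}]
If $\V\otimes k$ is reducible, so is some $\V\otimes\F_{p^r}$. Theorem
\ref{main}, applied to $M_0$, gives a periodic subbundle
$0\neq G\neq E_0$. It has degree zero by Lemma \ref{degree zero}, so
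$E_0$ is not stable.

Suppose now that $\V\otimes k$ is irreducible, so that $E_0$ is the
only nonzero periodic subbundle. Let $S$ be a nonzero Higgs subbundle
of degree zero of least rank. By Lemma \ref{degree zero}, all $T^jS$
are subbundles of this kind, and they are stable.

For a subspace $U\subset\Hom(S,E_0)$, the evaluation map
$U\otimes S\to E_0$ is injective. Otherwise, by semistability, its
kernel would contain a stable reflexive Higgs subsheaf of degree zero.
The projections of this subsheaf to $S$ are zero or isomorphisms, and
$\End(S)=k$, so it would be $f\otimes S$ with $0\neq f\in U$, which is
absurd. Denote the image by $US$. By \eqref{homs},
$\tau U=\Gr(C_0^{-1}U)$ is a subspace of $\Hom(TS,E_0)$ of the same
dimension as $U$. We have
\begin{equation}\label{isotypic}
T(US)=(\tau U)(TS).
\end{equation}
Indeed, the left side contains the right side by the definition of
leading terms, and by Lemma \ref{degree zero} both are subbundles, of
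the same rank.

The $T^jS$ are reflexive hulls of Jordan-H\"older factors of $E_0$, so
they fall into finitely many isomorphism classes. Replacing $S$ by an
iterate, we may assume $T^sS\cong S$ for some $s\geq1$. Take
$U=\Hom(S,E_0)$. Then \eqref{isotypic} gives $T^s(US)\subset US$, and
equality holds by rank. (A maximality argument of this kind appears in
\cite{KS}.) Thus $US=E_0$, and it follows that there is an isomorphism
$\iota:S\to TS$.

Apply (FL) to $D=C_0^{-1}U$, with $\psi(g)=C_0^{-1}(g\circ\iota)$ for
$g\in\Gr D=\tau U$. Write $e_j=C_0^{-1}f_j$ with $f_j\in U$. By
\eqref{isotypic}, $T(f_jS)=f_{j+1}S$. So $f_0S$ is periodic, and
$E_0=f_0S\cong S$ is stable.
\end{proof}

For the last result $X$ need only be proper and smooth.

\begin{theorem}\label{decomposition}
Let $M$ be non $p$-torsion and let $E=\bigoplus_iH_i$ be a
decomposition of Higgs bundles with $\Hom((H_i)_0,(H_j)_0)=0$ for
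$i\neq j$. Then the $H_i$ are periodic. If $r$ is a common multiple of
their periods, the corresponding subrepresentations satisfy
$\V\otimes\Z_{p^r}=\bigoplus_i\V_i$ and
$\rank_{\Z_{p^r}}\V_i=\rank H_i$.
\end{theorem}

\begin{proof}
Put $B=\End(E_0)$. By a \emph{block} of $E_m$ we mean the image of an
idempotent of $\End(E_m)$ whose reduction is central in $B$. The
$(H_i)_m$ are blocks, and $E_0$ has finitely many blocks. A block is
determined by its reduction modulo $p$ (cf. Lemma 5.10 \cite{SZ}).
Indeed, if $H$ and $K$ are blocks with $K_0=H_0$, then $K\to E_m/H$
vanishes modulo each successive power of $p$, because
$\Hom(H_0,E_0/H_0)=0$.

We show by induction on $m$ that each block $H$ of $E_m$ is periodic,
with the same period as $H_0$, and that
\begin{equation}\label{split}
M_m=C_m^{-1}H\oplus C_m^{-1}H'\quad\text{as filtered modules},
\end{equation}
where $H'$ is the complementary block.

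{\itshape The case $m=0$.} Put $A=\End(M_0)$. By \eqref{homs} and a
dimension count, $C_0^{-1}:B\to A$ is a ring isomorphism and $\Gr A=B$.
The central idempotents of $B$ are finite in number. So they are fixed
by the $\mathbb G_m$-action which defines the grading, that is, they
have degree zero. Such an idempotent $\epsilon$ lifts to an idempotent
$e\in\Fil^0A$, as the ideal $\Fil^1A$ is nilpotent. The leading term of
a nonzero element of $eA(1-e)$ would lie in $\epsilon B(1-\epsilon)=0$.
So $eA(1-e)=0$, likewise $(1-e)Ae=0$, and $e$ is central. Since
$A\cong B$, a count shows that every central idempotent of $A$ arises
in this way. Hence $C_0^{-1}\epsilon\in\Fil^0A$, which is
\eqref{split}, and $\epsilon\mapsto\gr^0C_0^{-1}\epsilon$ permutes the
central idempotents of $B$. Thus $T$ permutes the blocks of $E_0$.

{\itshape The case $m\geq1$.} By induction $N=C_m^{-1}H$ and
$N'=C_m^{-1}H'$ are defined. By Lemma \ref{two identities} (ii) and
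Proposition \ref{key}, they reduce to $C_{m-1}^{-1}\bar H$ and
$C_{m-1}^{-1}\bar H'$, so they span $M_m$. By Proposition
\ref{generators} below, they are locally generated by $\rank H$ and
$\rank H'$ sections. Hence $M_m=N\oplus N'$. The projector $e$ onto $N$
is horizontal, and it preserves the filtration modulo $p^m$.

Suppose that the leading term of $e$ has degree $-a<0$. Then this term
is $p^m\beta$ with $0\neq\beta\in B$. Split the filtration locally. All
components of $e$ of negative degree are divisible by $p^m$, so the
component of degree $-a$ of $e^2=e$ gives
$\beta=\epsilon\beta+\beta\epsilon$, where $\epsilon=\gr^0(e\bmod p)$.
By the case $m=0$, $\epsilon$ is a central idempotent. So
$(1-2\epsilon)\beta=0$, and $(1-2\epsilon)^2=1$ forces $\beta=0$, a
contradiction. This proves \eqref{split}. It follows that
$T_mH=(\gr^0e)E_m$ is a block with reduction $TH_0$. Since blocks are
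determined by their reductions, $H$ is periodic with the same period as
$H_0$.

Theorem \ref{main} now gives subrepresentations $\V_i$ of the stated
ranks. Their sum corresponds to a subsheaf containing every $H_i$, so
it is all of $\V\otimes\Z_{p^r}$. Comparing ranks, we see that the sum
is direct.
\end{proof}

\section{Appendix: the inverse Cartier transform of Sheng and Zuo}
We check that Definition \ref{periodic} gives the operators and the
periodic subbundles of \cite{SZ}. For $m=0$ we have $L=M$ in
\eqref{lifting}, so $C_0^{-1}G$ is the span of $\varphi(G)$ in $M_0$.
This is the local expression with which \cite{SXZ} and \cite{SZ} work.
The formulas \eqref{mod p} exhibit it as the exponential twisting of
$F^*G$, which by \cite{LSZ1} is the transform of \cite{OV} up to the
sign of $\theta$. For general $m$ we have the following description.

\begin{proposition}\label{generators}
Let $G$ be a Higgs subsheaf of level $m\geq0$ with $\bar G$ periodic,
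and let $L=\Lambda_{m-1}(\bar G)$. Let $g_1,\dots,g_a$ be local
sections of $G$ which generate it modulo $p^{m+1}E$. Write
$g_\mu=\sum_i\gr^ix_{\mu i}$ with $x_{\mu i}\in\Fil^iL$. Then the
sections $\sum_i\Phi_i(x_{\mu i})$, $1\leq\mu\leq a$, generate
$C_m^{-1}G$ modulo $p^{m+1}M$.
\end{proposition}

\begin{proof}
Let $P$ be the span of these sections and of $p^{m+1}M$. Since
$\varphi$ kills $p^{m+1}E\subset p\Gr L$, we have
$C_m^{-1}G=P+p\tPhi L$. By Lemma \ref{two identities} (ii),
$\tPhi L=P+p^mM+p\tPhi L$, so $\tPhi L=P+p^mM$ by Nakayama's lemma.
Hence $p\tPhi L\subset P$ and $C_m^{-1}G=P$.
\end{proof}

The recipe of \cite{SZ} is as follows (see Lemma 4.4, Proposition and
Definition 4.5, Definition 4.12 and the end of \S6 there). Take a
graded Higgs subbundle $G\subset E_m$ whose reduction $\bar G$ has
period $s$. Lift a homogeneous local basis of $G$ to sections of the
$\Fil^iM_m$ which modulo $p^m$ lie in
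$C_{m-1}^{-1}(T_{m-1}^{s-1}\bar G)$. Then take the span of their images
under the $\Phi_i$.

By induction on $m$, the admissible lifts are the images of sections of
$\Fil^iL$. So Proposition \ref{generators} shows that this span is our
$C_m^{-1}G$, whatever the choices. Hence a subbundle which is periodic
in the sense of \cite{SZ} is periodic in the sense of Definition
\ref{periodic}. Conversely, if a subbundle of $E_m$ is periodic in our
sense, then all its iterates under $T_m$ are graded subbundles, by
Proposition \ref{key} and Corollary \ref{de Rham side} (i) and (iii).
The recipe applies to each of them, so the two notions of periodicity
and of period coincide.

\end{document}
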